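# On the Square Root Laws for Coupled Replicas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two copies of a mean field spin glass joined by a weak coupling. We prove that, throughout the glass phase of the Sherrington–Kirkpatrick model, their overlap leaves the support of the Parisi measure as the square root of the coupling, and we find the amplitude exactly at both edges. At the upper edge it depends only on the temperature and on the breaking point of the order parameter. At the lower edge it contains a universal elliptic integral. The same constants give the cubic tails of the overlap distribution of a typical sample. The result at the upper edge extends to marginally stable even mixed p-spin models.

## 1 Introduction

The purpose of this paper is to prove the two laws for coupled real replicas stated in Parisi's review [1], and to compute their amplitudes at every temperature and field.

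We consider $N$ Ising spins with Gibbs weight $\exp(H_N(\sigma)+h\sum_i\sigma_i)$, $h\ge0$. The Hamiltonian is a centred Gaussian process with covariance $N\xi(R)$, where $R=R(\sigma,\tau)=\sigma\cdot\tau/N$ and
$$\xi(q)=\sum_{p\ge2\text{ even}}\beta_p^2q^p,\qquad 0<\sum_p2^p\beta_p^2<\infty .$$
The Sherrington–Kirkpatrick (SK) model is the case $\xi(q)=\beta^2q^2/2$. If $\langle\cdot\rangle$ is the Gibbs average over two independent replicas, the effect of a coupling $\epsilon$ is described by
$$\psi(\epsilon)=\lim_{N\to\infty}\frac1N\,E\log\langle e^{\epsilon NR}\rangle .$$
This limit exists [6] and is convex. The overlap $q(\epsilon)$ of the coupled system is its derivative; at a kink, either one-sided derivative may be used. We write $\mu$ for the Parisi measure and $q_m\le q_M$ for the extremes of its support.

The prediction in [1] is that $q(\epsilon)$ moves beyond $q_M$ (for $\epsilon>0$) or $q_m$ (for $\epsilon<0$) by an amount proportional to $|\epsilon|^{1/2}$. It comes from a replica computation of Franz, Parisi and Virasoro near the critical temperature [2]. Billoire, Franz and Marinari [3] carried the amplitude at the upper edge one order further in $T_c-T$, in a truncated model.

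On the rigorous side, the two-dimensional Guerra–Talagrand bound gives exponential estimates outside the support [4,5], and Panchenko [6] expressed $\psi$ as a variational problem over matrix paths. Lopatto [7,8] has recently shown that in the SK model $\mu$ is supported on an interval. To our knowledge the square root laws have not been proved, and their amplitudes have not been found away from $T_c$, even by the replica method.

**Theorem 1.** *Consider the SK model at any $(\beta,h)$ where $\mu$ is not a point mass. Put $x_+=1-\mu(\{q_M\})$. As $\epsilon\downarrow0$,*
$$q(\epsilon)=q_M+(A_++o(1))\sqrt\epsilon,\qquad A_+=\frac{\sqrt{(4-x_+^2)/2}}{\beta^2(1-x_+)} .\tag{1}$$
*If $h>0$, put $x_-=\mu(\{q_m\})$, and let $w_-$ be the third moment of the local susceptibility at $q_m$, defined in (7). Then*
$$q(-\epsilon)=q_m-(A_-+o(1))\sqrt\epsilon,\qquad A_-=\frac{1+\mathcal I}{\beta^3x_-\sqrt{w_-}},\qquad \mathcal I=\int_0^1\frac{v\,dv}{\sqrt{1+v^2-2v^3}} .\tag{2}$$
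*Moreover, as $N\to\infty$ and then $\delta\downarrow0$,*
$$\frac1NE\log\langle 1_{R\ge q_M+\delta}\rangle\sim-\frac{\delta^3}{3A_+^2},\qquad \frac1NE\log\langle 1_{R\le q_m-\delta}\rangle\sim-\frac{\delta^3}{3A_-^2},\tag{3}$$
*for both the upper and the lower limit in $N$. The second relation is for $h>0$.*

At $h=0$ spin reversal gives $q(-\epsilon)=-q(\epsilon)$, so (1) covers both signs.

In section two we fix the notation and state the result for mixed models. In section three we show that two attracting replicas are locked together, which makes their order parameter a scalar. In section four we prove a stability estimate, and in section five we use it to obtain (1). Sections six and seven give the two matching bounds at the lower edge. The last section compares the results with the expansions near $T_c$.

## 2 The General Setting

We use $s=\xi'(q)$ as time. Let $L=\xi'(1)$, let $r$ be the inverse function of $\xi'$, and put $s_u=\xi'(u)$, $s_m=\xi'(q_m)$, $s_M=\xi'(q_M)$. The letter $K$ denotes constants that do not depend on the small parameters.

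For measurable $m:[0,L]\to[0,2]$ define
$$\partial_s\Phi_m+\tfrac12\big(\Phi_m''+m\,\Phi_m'^{\,2}\big)=0,\quad \Phi_m(L,y)=\log2\cosh y,\qquad \mathcal P(m)=\Phi_m(0,h)-\tfrac12\int_0^Lm\,r\,ds .\tag{4}$$
The free energy $F$ is the minimum of $\mathcal P$ over distribution functions. The unique minimizer is $m_*(s)=\mu([0,r(s)])$ [4,9,10].

Let $B$ be a Brownian motion and $dX^m=m\,\Phi_m'(s,X^m)\,ds+dB$, $X_0^m=h$. Set
$$\alpha^m_s=\Phi_m'(s,X^m_s),\quad \chi^m_s=\Phi_m''(s,X^m_s),\quad \Gamma_m(s)=E(\alpha_s^m)^2-r(s),\quad G_m(s)=\int_s^L\Gamma_m .$$
We omit the index when $m=m_*$.

The following facts are standard [5,10,11], and their proofs need only that $m$ is bounded and nonnegative. The spatial derivatives of $\Phi_m$ are uniformly bounded, and they are Lipschitz in $s$ and in $m\in L^1$. We have $|\Phi_m'|\le1$ and $\Phi_m''>0$. Itô's formula gives $d\alpha^m=\chi^mdB$ and $d\chi^m=-m(\chi^m)^2ds+\Phi_m'''dB$, whence
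$$\Gamma_m'=E(\chi^m)^2-r',\qquad \Gamma_m''=E\big[\Phi_m'''^{\,2}-2m(\chi^m)^3\big]-r''.\tag{5}$$
The first variation is
$$\frac d{d\theta}\mathcal P(m+\theta n)\Big|_{\theta=0}=\frac12\int_0^Ln\,\Gamma_m\,ds .\tag{6}$$
Consequently $dm_*$ is carried by the global minima of $G$, the function $\Gamma$ vanishes on its support, and $s_M<L$.

At the two edges ($+$ for $s_M$, $-$ for $s_m$) we define
$$w_\pm=E\chi^3,\qquad x_\pm=\frac{E\,\Phi'''^{\,2}-r''}{2w_\pm}.\tag{7}$$
We call the upper edge *marginal* if $\Gamma'(s_M)=0$, $x_+<1$, and $G(s)>G(s_M)$ for all $s>s_M$.

**Theorem 2.** *In an even mixed model with a marginal upper edge, the first relations in (1) and (3) hold with*
$$A_+^{-2}=\xi''(q_M)^3\,w_+\,\frac{(1-x_+)^2}{2-x_+}.\tag{8}$$

**The SK edge is marginal.** By [7, Theorem 1.1] and [8, Theorem 1.1], if $\mu$ is not a point mass its support is $[q_m,q_M]$ and it has an atom at $q_M$. If $h>0$, then also $q_m>0$ and there is an atom at $q_m$. Thus $\Gamma=0$ on $[s_m,s_M]$, and $\Gamma'$ vanishes at both ends. By (5), the constants $x_\pm$ of (7) are those of Theorem 1, with $x_+<1$, and with $x_->0$ when $h>0$. It remains to exclude a minimum of $G$ at some $s_1>s_M$.

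For $h>0$ we use [8, Theorem 2.3]: inside an interval where $m_*$ is constant, $n:=\Gamma-s\Gamma'\le0$ and $\Gamma''=0$ imply $\Gamma'''>0$. A minimum at $s_1$ would give $s_1<L$, $\Gamma(s_1)=0$ and $\Gamma'(s_1)\le0$. Then $n\ge0$ at $s_M$ and at $s_1$, while $\int_{s_M}^{s_1}n/s^2=0$. So $n$ would have a nonpositive interior minimum. Since $n'=-s\Gamma''$, at that point $\Gamma''=0$ and $\Gamma'''\le0$, a contradiction.

For $h=0$ and $s>s_M$, the density of $X_s$ is $\cosh y$ times an even log-concave function $\rho$ [7]. By (5),
$$\Gamma''=2\int\rho\;\mathrm{sech}^3y\,(2-3\,\mathrm{sech}^2y)\,dy .$$
The kernel changes sign once in $|y|$, from negative to positive, and its integral is $-\pi/8$. Hence $\Gamma''<0$, and $\Gamma<0$ on $(s_M,L]$.

At $s_M$ we have $\Phi'''^{\,2}=4(\chi^2-\chi^3)$ and $E\chi^2=\beta^{-2}$. Therefore $\beta^2w_+=2/(2+x_+)$, and (8) becomes (1).

**Reduction to $\psi$.** It is enough to prove
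$$\psi(\epsilon)=\epsilon q_M+\big(\tfrac23A_++o(1)\big)\epsilon^{3/2},\qquad \psi(-\epsilon)=-\epsilon q_m+\big(\tfrac23A_-+o(1)\big)\epsilon^{3/2}.\tag{9}$$
Convexity then gives (1) and (2), and Chernoff's inequality with $\epsilon=\delta^2/A_\pm^2$ gives the upper bounds in (3).

For the lower bounds, note that at a point of differentiability $R$ concentrates at $q(\epsilon)$ in the coupled system. This follows from Chernoff's inequality and Gaussian concentration of the free energy. Every neighbourhood of $q(\epsilon)$ thus has uncoupled rate at least $\psi(\epsilon)-\epsilon q(\epsilon)$, and we choose $q(\epsilon)$ just inside the tail.

**The Guerra–Talagrand bound** [4,6]. Let $f_N(u)$ be the expected free energy of two uncoupled replicas constrained to $R=u$. Take a Lipschitz path $Q$ of symmetric $2\times2$ matrices, nondecreasing in the matrix order, from $0$ to $\begin{pmatrix}1&u\\u&1\end{pmatrix}$. Put $\Sigma=\xi'(Q)$ entrywise, and let $\zeta\in[0,1]$ be nondecreasing along the path. Solve
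$$d\Psi+\tfrac12\mathrm{tr}(d\Sigma\,\nabla^2\Psi)+\tfrac\zeta2\,\nabla\Psi^Td\Sigma\,\nabla\Psi=0$$
backwards from $\log\sum_{\sigma,\tau=\pm1}e^{\sigma y_1+\tau y_2+\lambda\sigma\tau}$, where $\lambda\in\mathbb R$. Then
$$f_N(u)\le\Psi(0,h,h)-\lambda u-\tfrac12\int\zeta\,\mathrm{tr}(Q\,d\Sigma).\tag{10}$$
There are only $N+1$ values of $R$, so $2F+\psi(\epsilon)=\lim_N\max_u(f_N(u)+\epsilon u)$.

## 3 The Locking of the Replicas

For $u\in[0,1]$, call $m$ *admissible* if it is nondecreasing from $[0,s_u]$ to $[0,2]$. Let $\Psi$ solve the scalar equation (4) on $[0,s_u]$, with terminal value $\frac12\log(2e^\lambda\cosh2y+2e^{-\lambda})$. Put
$$\mathcal Q(u,m,\lambda)=2\Psi(0,h)+L-s_u-\int_0^{s_u}m\,r-\int_{s_u}^Lr .$$
In (10), take all entries of $Q$ equal until they reach $u$, with $\zeta=m/2$, and afterwards increase only the diagonal, with $\zeta=1$. This gives
$$f_N(u)\le\mathcal Q(u,m,\lambda)-\lambda u .\tag{11}$$

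If $\lambda\ge0$ and $S=s_u+\lambda\le L$, we extend $m$ by $2$ on $[s_u,S)$ and by $1$ on $[S,L]$. The Cole–Hopf formula on these two intervals gives
$$\mathcal Q(u,m,\lambda)=2\mathcal P(m)+\int_{s_u}^Sr .\tag{12}$$

This scalar form is the ansatz of [2,3]. We now prove that it is exact.

**Proposition 3.** *Let $\psi$ be differentiable at $\epsilon>0$, and let $u=\psi'(\epsilon)$. Then $u>0$, and there is an admissible $m$ with $2F+\psi(\epsilon)=\mathcal Q(u,m,\epsilon)$. The pair $(m,\epsilon)$ minimizes $\mathcal Q(u,m',\lambda)-\lambda u$ over admissible $m'$ and $\lambda\ge0$.*

*Proof.* Expand $\prod_i(\cosh\epsilon+\sigma_i\tau_i\sinh\epsilon)$. All terms have nonnegative average, so $\psi(\epsilon)\ge\log\cosh\epsilon$ and $u>0$. Since $R$ concentrates at $u$, (11) and continuity in $u$ give
$$2F+\psi(\epsilon)\le\mathcal Q(u,m',\lambda)+(\epsilon-\lambda)u$$
for all $m'$ and $\lambda$. It remains to find $m$ with $2F+\psi(\epsilon)\ge\mathcal Q(u,m,\epsilon)$.

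*Locking.* As in Monasson's cloning method [12], write $e^{\epsilon\sigma\cdot\tau}=e^{-\epsilon N}E_z\,e^{\sqrt\epsilon\,z\cdot(\sigma+\tau)}$, with $z$ a standard Gaussian vector. In the coupled system $\sigma$ and $\tau$ are then independent and identically distributed given $z$. If $M$ and $C$ are their conditional mean and covariance,
$$\mathrm{Var}(\sigma\cdot\tau\mid z)=\mathrm{tr}\,C^2+2M^TCM\ge\|C\|^2 .$$
Denoting the coupled average by $\langle\cdot\rangle_\epsilon$, for every $v\in[-1,1]^N$ we obtain
$$\big\langle(R(\sigma,v)-R(M,v))^2\big\rangle_\epsilon\le\big\langle(R-u)^2\big\rangle_\epsilon^{1/2}.\tag{13}$$
Also $|M|^2/N$ is the conditional mean of $R$. So whenever $R$ concentrates at $u$, the four overlaps between two independent pairs all equal $R(M^1,M^2)+o(1)$, and their absolute value is at most $u+o(1)$.

*Cavity computation.* We follow the Aizenman–Sims–Starr scheme in [9, Chapter 3], with a perturbation that preserves (13). Add to each replica the same term $N^{1/3}\sum_{p\ge1}2^{-p}\gamma_pg_p(\cdot)$. Here the $g_p$ are independent Gaussian processes with covariance $R^p$, and the $\gamma_p$ are uniform on $[1,2]$.

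Let $\langle\cdot\rangle'$ be the coupled measure with this perturbation, and with the covariance of $H_N$ replaced by $(N+1)\xi(NR/(N+1))$. Neither change affects the limiting free energy at any coupling. Hence $R$ still concentrates at $u$, uniformly in $\gamma$, and locking holds. Adding one site gives $2F+\psi(\epsilon)\ge\liminf_NE_\gamma\mathcal A_N$, where
$$\mathcal A_N=E\log\Big\langle\sum_{a,b=\pm1}e^{a(h+z(\sigma))+b(h+z(\tau))+\epsilon ab}\Big\rangle'-E\log\big\langle e^{y(\sigma)+y(\tau)}\big\rangle' .$$
The Gaussian cavity fields $z(\cdot)$ and $y(\cdot)$ have covariances $\xi'(R)$ and $\omega(R)=R\xi'(R)-\xi(R)$.

The logarithm of the partition function is convex in $\gamma_p$ and has fluctuations $O(\sqrt N)$. As in [9, §3.2], the variable $g_p(\sigma)+g_p(\tau)$ therefore deviates from its mean by $O(N^{1/4})$, on average over $\gamma$. Gaussian integration by parts yields the Ghirlanda–Guerra identities for its covariance. By locking, this covariance is $4R(\sigma^k,\sigma^l)^p+o(1)$ between different pairs, and $2+2u^p+o(1)$ within a pair.

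We can thus choose $\gamma=\gamma(N)$ and a subsequence along which $\lim\mathcal A_N\le2F+\psi(\epsilon)$ and the array $R(\sigma^k,\sigma^l)$ converges to one satisfying these identities. By ultrametricity and positivity [9, Chapter 2], the limit is determined by the distribution function $\zeta$ of one entry, and it is a limit of arrays of Ruelle cascades. By locking, $\zeta$ is carried by $[0,u]$.

Finally, $\mathcal A_N$ is a continuous functional of the law of the overlap array [9, Theorem 1.3], so we may evaluate it on cascades. There $z(\sigma)$ and $z(\tau)$ share a cascade field of variance $s_u$, and each has an independent part of variance $L-s_u$. The same holds for $y$, with $\omega$ in place of $\xi'$. With $m(s)=2\zeta(r(s))$, the cascade recursion gives $2\Psi(0,h)+L-s_u$ for the first term and $\int_0^{s_u}mr+\int_{s_u}^Lr$ for the second. The limit is $\mathcal Q(u,m,\epsilon)$. ∎

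We shall also need the bound
$$\psi(\epsilon)\ge\epsilon q_M\qquad(\epsilon>0).\tag{14}$$
Since $\langle R^k\rangle\ge0$ for all $k$, we have $\langle e^{\epsilon NR}\rangle\ge\langle\cosh\epsilon NR\rangle$. When all even coefficients of $\xi$ are positive, the averaged law of $|R|$ converges to $\mu$ [13], and (14) follows by Gaussian concentration. It extends to every $\xi$ because $\psi$ and $\mu$ are continuous in $\xi$, so that $q_M$ is lower semicontinuous.

## 4 The Stability of the Parisi Solution

In this section and the next the upper edge is marginal, and $w=w_+$, $x=x_+$. Let $S=s_M+\Delta$ with $\Delta>0$, and let $m=1$ on $[S,L]$. Put
$$W(s)=\int_s^S(m-m_*),\qquad D(m)=\mathcal P(m)-F-\frac12\int_0^S(m-m_*)\Gamma .$$
The next lemma is a quantitative form of the convexity argument of [10,11].

**Lemma 4.** *We have $D(m)\ge0$. If $\Delta\to0$ and $D(m)\to0$, then:*

1. $\int_0^SW^2\to0$;
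2. $\Gamma_m'(S)=-2w(1-x)\Delta+o(\Delta)+O(\sqrt{D(m)})$;
3. $\Gamma_m''=2w(x-m)+o(1)$ *almost everywhere on any interval $[s',S]$ with $S-s'\to0$.*

*Proof.* Let $\bar X_s=h+\int_0^sm\alpha+B_s$. Then $\bar X_S=X_S+Y$, where
$$Y=\int_0^S(m-m_*)\alpha\,ds=W(0)\alpha_0+\int_0^SW\,d\alpha .$$
Put $\phi=\Phi(S,\cdot)=\Phi_m(S,\cdot)$, so that $\phi'=\tanh$. Itô's formula gives
$$\Phi_m(0,h)=E\phi(\bar X_S)-\tfrac12E\int_0^Sm\alpha^2+\tfrac12E\int_0^Sm\big(\Phi_m'(s,\bar X_s)-\alpha_s\big)^2 .\tag{15}$$
Subtract the same identity for $m_*$, and use $E[\phi'(X_S)Y]=\int(m-m_*)E\alpha^2$. We obtain
$$D(m)=E\big[\phi(X_S+Y)-\phi(X_S)-\phi'(X_S)Y\big]+\tfrac12E\int_0^Sm\big(\Phi_m'(s,\bar X_s)-\alpha_s\big)^2 .$$
Both terms are nonnegative.

Since $Y$ is bounded, the first term is at least $K^{-1}E[Y^2\,\mathrm{sech}^2X_S]$. Thus $EY^2\to0$. As $E\chi_s^2$ is bounded below, this proves (1).

Since $0\le\phi''\le1$, the first term is also at least $\frac12E(\tanh\bar X_S-\tanh X_S)^2$. By Gronwall's inequality, the second term is at least $K^{-1}E(X_S^m-\bar X_S)^2$. Therefore
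$$E(\tanh X_S^m-\tanh X_S)^2\le KD(m).\tag{16}$$
Now $\Gamma_m'(S)=E(1-\tanh^2X_S^m)^2-r'(S)$, so it differs from $\Gamma'(S)$ by $O(\sqrt{D(m)})$. Also $\Gamma'(s_M)=0$ and $\Gamma''(s_M+)=2w(x-1)$. This proves (2).

On $[s',S]$, the functions $\Phi_m''$ and $\Phi_m'''$ converge uniformly to the derivatives of $\log\cosh$, which are polynomials in $\tanh$. By (16), $\tanh X_s^m\to\tanh X_{s_M}$ in $L^2$. Then (5) and (7) give (3). ∎

## 5 The Upper Edge

**The upper bound on $\psi$.** Let $u=q_M+\delta$, $\lambda=0$ and $S=s_u$. Keep $m=m_*$ below $s_M$. Set $m=x$ on $[s_M,s_M+\Delta/(2-x))$, and $m=2$ on the rest of $[s_M,S)$.

This function is admissible. Indeed $x\ge0$, and if $s_M>0$, the inequality $G\ge G(s_M)$ to the left of $s_M$ forces $\Gamma''(s_M-)\ge0$, that is, $x\ge m_*(s_M-)$.

The function $W$ vanishes outside $[s_M,S]$, and there
$$W=\min(W_0,\,S-s),\qquad W_0=(1-x)(s-s_M).$$
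Let $m_\theta=m_*+\theta(m-m_*)$ and $\bar D=\max_{0\le\theta\le1}D(m_\theta)$. By continuity $\bar D\to0$, and parts 2 and 3 of Lemma 4 give on $[s_M,S]$
$$\Gamma_{m_\theta}'=-2wW_0+2\theta wW+o(\Delta)+O(\sqrt{\bar D}).$$
By (6) and an integration by parts, $2\,d\mathcal P(m_\theta)/d\theta=\int W\Gamma_{m_\theta}'$. This first gives $\bar D\le K\Delta^2(\Delta+\sqrt{\bar D})$, so $\bar D\le K\Delta^3$. It then gives
$$2\mathcal P(m)-2F=w\int(W^2-2WW_0)+o(\Delta^3)=-\frac{w(1-x)^2}{3(2-x)}\Delta^3+o(\Delta^3).$$
By (11) and (12), $f_N(q_M+\delta)\le2F-(1-o(1))\,\delta^3/(3A_+^2)$.

For $u$ bounded away from $q_M$ on the right, take $m=m_*+\theta1_{[s_M,s_u)}$. This gives
$$f_N(u)\le2F-\theta\big(G(s_u)-G(s_M)\big)+K\theta^2,$$
which is uniformly below $2F$ for a suitable $\theta$. For $u\le q_M$ we use the trivial bound $\limsup_N\max_uf_N(u)\le2F$. Maximizing $f_N(u)+\epsilon u$ yields
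$$\psi(\epsilon)\le\epsilon q_M+\big(\tfrac23A_++o(1)\big)\epsilon^{3/2}.\tag{17}$$

**The lower bound on $\psi$.** Let $\epsilon\downarrow0$ through points of differentiability, and take $u$ and $m$ from Proposition 3. By (14), (17) and convexity, $q_M\le u\le q_M+K\sqrt\epsilon$. Extend $m$ as in (12), with $S=s_u+\epsilon$.

We first estimate $D(m)$. Comparing $(m,\epsilon)$ with $(m_*,0)$, and using $r\ge u$ on $[s_u,S]$, gives $\mathcal P(m)\le F$. On $[0,S)$ the measure $dm$ has mass $2$, while $dm_*$ has mass $1$ and sits on the minima of $G$. Hence
$$\int_0^S(m-m_*)\Gamma=\int_{[0,S)}\big(G-G(S)\big)\,d(m-m_*)\ge G(s_M)-G(S)\ge-K\Delta^3 .$$
Thus $D(m)\le K\Delta^3$.

Let $s'\le s_u$ be the point from which $m=2$. On $[s',S]$ we have $W\ge S-s$, so part 1 of Lemma 4 gives $S-s'\to0$. Parts 2 and 3 give
$$\Gamma_m'(S)=-2w(1-x)\Delta\,(1+o(1)),\qquad \Gamma_m''=-2w(2-x)+o(1)\ \text{ on }[s',S].\tag{18}$$

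We now use minimality. By (6) and (12), stationarity in $\lambda$ reads $E(\alpha_S^m)^2=u$, that is,
$$-\Gamma_m(S)=r(S)-r(s_u)=(1+o(1))\,\epsilon/\xi''(q_M).\tag{19}$$
Minimality in $m$ shows that $s'$ minimizes $G_m$ on $[0,s_u]$. If $s'=s_u$, this would give $E(\alpha^m_{s_u})^2\ge u=E(\alpha^m_S)^2$, which is impossible because $E(\alpha^m_s)^2$ is strictly increasing. So $s'<s_u$, and
$$\Gamma_m(s')=0,\qquad\Gamma_m'(s')\le0 .$$
This also holds if $s'=0$, since $\Gamma_m(0)\ge0$.

By (18), $\Gamma_m'\le0$ on $[s',S]$, and
$$-\Gamma_m(S)=\int_{s'}^S|\Gamma_m'|\le\frac{1+o(1)}{2w(2-x)}\int_{s'}^S\Gamma_m'\Gamma_m''\le(1+o(1))\frac{w(1-x)^2}{2-x}\Delta^2 .$$
With (19) this shows that $\epsilon=o(\Delta)$, hence $\Delta\sim\xi''(q_M)(u-q_M)$, and
$$\psi'(\epsilon)-q_M\ge(A_+-o(1))\sqrt\epsilon .$$
Integrating in $\epsilon$ gives the converse of (17). This proves Theorem 2 and the statements of Theorem 1 about the upper edge. ∎

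## 6 The Lower Edge

Repelling replicas are not locked, and a matrix order parameter is needed. From now on we consider the SK model with $h>0$, so $L=\beta^2$ and $r(s)=s/L$. We write $w=w_-$ and $x=x_-$.

**The local problem.** Let $\mathbf 1=(1,1)^T$ and $J=\mathbf 1\mathbf 1^T$. An *edge path* is a $C^1$ curve
$$\pi=\begin{pmatrix}t&p(t)\\p(t)&t\end{pmatrix},\qquad t_0\le t\le t_1,\quad t_0<0<t_1,\quad p(t_0)=t_0,\quad |p'|\le1 .$$
For small $\Delta$, the times $s=s_m+\Delta t$ form a *window* $[s_0,s_1]$. We set $\Sigma=sJ$ before the window and $\Sigma=s_mJ+\Delta\pi$ inside it. After the window only the diagonal grows. The final overlap is $u=q_m+\Delta p(t_1)/L$.

Matrices invariant under exchange of the two replicas commute. We label their eigenvalues on $(1,\pm1)$ by $\pm$. With $\circ$ the entrywise product and $t^\pm=\max(\pm t,0)$, define
$$V\,d\pi=t^+d\pi-\pi\circ d\pi,\qquad c(\pi)=\tfrac12\int\mathrm{tr}(V^2d\pi).$$

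The matrix $V$ measures how far the path is from marginality. To see this, let $Z$ be a Gaussian martingale with covariance $\Sigma$, and drive two copies of $X$ by its components. Since $E\Phi'''^{\,2}=2wx$ at $s_m$, in the window we have
$$E(\chi^i)^2=\frac1L-2wx\Delta\,t^-+o(\Delta),\qquad E(\chi^1-\chi^2)^2=4wx\Delta(t-p)+o(\Delta).$$
With $\chi=\mathrm{diag}(\chi^1,\chi^2)$ and a dot for $d/ds$, these combine to
$$E[\chi\dot\Sigma\chi]=\dot\Sigma/L-2wx\Delta\,V\dot\Sigma+o(\Delta).\tag{20}$$

**The optimal path.** Put $a=t+p$, $b=t-p$ and $v=da/db$. Then
$$V_\pm=t^+-\tfrac12\big(a+b\,v^{\mp1}\big)=t^-+\tfrac b2\big(1-v^{\mp1}\big).$$
With $P(v)=1+v^2-2v^3$, consider the curve
$$b=\frac v{\sqrt{P(v)}},\qquad a=-1+\int_0^vv\,db,\qquad0\le v<1 .\tag{21}$$
It starts at $t_0=-1/2$, with $V_+=0$. Using $db=(1+v^3)P^{-3/2}dv$, direct differentiation of both eigenvalues gives
$$dV=I\,d(t^+)-\kappa\,d\pi,\qquad \kappa(v)=\frac{3v+v^3}{2(1+v^3)} .\tag{22}$$
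The derivative of $\kappa$ is a positive multiple of $P$, so $\kappa$ increases from $0$ to $1$. As $v\to1$ we have $b\to\infty$, $V=O(1/b)$ and $V_+<0$. Moreover
$$2p=-1-(1-v)b-\int_0^vb\,dv\ \longrightarrow\ -(1+\mathcal I).$$

In $c(\pi)$ the terms linear in $t^-$ cancel. Let $g=(1-v)^2(1+v)/v$. Then $dg/dv=-1/b^2$, and $b^3g$ vanishes at both ends. Hence
$$c=\int_{-1/2}^0t^2dt+\frac18\int b^2g\,db=\frac1{24}+\frac1{24}\int_0^1b\,dv=\frac{1+\mathcal I}{24}.$$
With $\delta=\Delta(1+\mathcal I)/(2L)$, this says that
$$wx^2\Delta^3c=\frac{\delta^3}{3A_-^2}.\tag{23}$$

**The upper bound on $\psi$.** Stop the curve (21) at $v_1$ close to $1$. In (10) take $\lambda=0$, and let $\zeta$ be $0$ up to $v=v_0$, then $x\kappa(v)$ up to $v_1$, and $m_*$ after the window. It is nondecreasing because $m_*\ge x$ there. Put
$$\mathsf W(s)=\int_s^{s_1}\big(\zeta\,d\Sigma-m_*\,I\,ds\big),$$
and choose $v_0$ so that $\mathsf W(s_0)\mathbf 1=0$.

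By (22), $\mathsf W=x\Delta W+o(\Delta)$, where now
$$W=V-V(v_1)-\int_{\min(v,v_0)}^{v_0}\kappa\,d\pi .$$
As $\Delta\to0$ the condition on $v_0$ becomes $\int_0^{v_0}\kappa\,da=-V_+(v_1)$. So it has a solution, and $v_0\to0$ as $v_1\to1$. Since $V(v_1)=O(1/b(v_1))$ and the path has length $O(b(v_1))$,
$$\int\mathrm{tr}\big((W-V)^2d\pi\big)\to0\qquad(v_1\to1).\tag{24}$$

In the window we interpolate. For $0\le\theta\le1$, replace $\zeta\,d\Sigma$ by
$$d\mathsf M_\theta=m_*I\,ds-\theta\,d\mathsf W,$$
both in the equation for $\Psi$ and in the last term of (10). Call the resulting value $\mathcal V_\theta$. Then $\mathcal V_1$ is the bound (10). At $\theta=0$ the solution is $\Phi(s,y_1)+\Phi(s,y_2)$, and $\mathcal V_0=2F$.

The window has length $O(\Delta)$ and the coefficients are bounded. Differentiating the equation and applying the maximum principle shows that the spatial derivatives of $\Psi_\theta$ stay within $O(\Delta)$ of their values at $s_1$.

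Start from $X_{s_0}=(h+B_{s_0})\mathbf 1$, and let $dX=d\mathsf M_\theta\,\alpha+dZ$, with $\alpha=\nabla\Psi_\theta$ and $\chi=\nabla^2\Psi_\theta$. Put $\Gamma_\theta=E\alpha\alpha^T-\Sigma/L$. Then
$$d\alpha=\chi\,dZ,\qquad d\chi=-\chi\,d\mathsf M_\theta\,\chi+\nabla\chi\cdot dZ,$$
and, as in (6),
$$\frac{d\mathcal V_\theta}{d\theta}=-\frac12\int\mathrm{tr}(\Gamma_\theta\,d\mathsf W)=\frac12\int\mathrm{tr}(\mathsf W\,\dot\Gamma_\theta)\,ds .$$
There is no boundary term, because $\Gamma_\theta(s_0)$ is a multiple of $J$.

It remains to compute $\dot\Gamma_\theta=E[\chi\dot\Sigma\chi]-\dot\Sigma/L$. In the window, $\alpha$ is within $O(\sqrt\Delta)$ in $L^2$ of $\Phi'(s_1,h+B_{s_0})\mathbf 1$. Since $\mathsf W(s_0)\mathbf 1=0$, the endpoint $X_{s_1}$ depends on $\theta$ only through $O(\Delta^{3/2})$. The same is then true of $E[\chi_{ik}\chi_{jl}]$ at $s_1$.

Integrate Itô's formula for this product backwards from $s_1$. To leading order $\chi$ is the scalar matrix $\Phi''(s_m,h+B_{s_0})I$, and $\nabla\chi$ does not depend on $\theta$. The change from $\theta=0$ at time $s$ is therefore
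$$\theta w\,(\mathsf W_{ik}\delta_{jl}+\delta_{ik}\mathsf W_{jl})+o(\Delta).$$
Together with (20), this gives $\dot\Gamma_\theta=2w(\theta\mathsf W-x\Delta V)\dot\Sigma+o(\Delta)$. Integrating in $\theta$,
$$f_N(u)\le2F+wx^2\Delta^3\Big[\tfrac12\int\mathrm{tr}\big((W-V)^2d\pi\big)-c(\pi)\Big]+o(\Delta^3).$$
Let $\Delta\to0$ and then $v_1\to1$. By (23) and (24),
$$f_N(q_m-\delta)\le2F-(1-o(1))\,\delta^3/(3A_-^2).$$
For $h>0$ and fixed $\delta>0$, the averaged probability of $R\le q_m-\delta$ is exponentially small [4, Chapter 14; 5]. Maximizing $f_N(u)-\epsilon u$ therefore gives the upper bound on $\psi(-\epsilon)$ in (9).

## 7 The Construction of Two Repelling States

The matching bound comes from two magnetization vectors built explicitly.

**Proposition 5.** *Fix an edge path with $|p'|<1$. As $\Delta\to0$, uniformly in $\epsilon>0$,*
$$\psi(-\epsilon)\ge-\epsilon u-wx^2\Delta^3c(\pi)-o(\Delta^3).$$

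To apply it, stop (21) at $v_1<1$, and replace the part $v<v_0$ by its tangent segment at $v_0$, continued to $b=0$. On this segment $V$ is bounded. So $c(\pi)$ and $p(t_1)$ converge to the values of section six as $v_0\to0$ and $v_1\to1$. Taking $q_m-u=A_-\sqrt\epsilon$ and using (23) gives the lower bound on $\psi(-\epsilon)$ in (9), which completes the proof of Theorem 1.

The proof of the proposition has four steps.

**A self-consistent martingale.** Let $s_*$ solve $E\alpha_{s_*}^2=s_0/L$. By (5), $s_*<s_0$ and $s_0-s_*=O(\Delta^2)$. Up to time $s_0$ put $\tilde B=\sqrt{s_*/s_0}\,Z$. Define
$$f(z)=\Phi'\big(s_*,h+\sqrt{s_*/s_0}\,z\big),\qquad \chi_0=\Phi''(s_*,h+\tilde B^1_{s_0}).$$
Since $\Gamma'<0$ just below $s_m$, we have $LEf'(Z^1_{s_0})^2<1$.

In the window put $d\tilde B=(I+\chi_0\mathsf W)\,dZ$. Here $\mathsf W(s)=O(\Delta)$ is a new deterministic, continuous, exchange invariant matrix, to be chosen. Both components of $\tilde B$ have the same quadratic variation $T_s=s+\eta_s$. The shift $\eta_s$ is $O(\Delta^2)$, and in the window it is determined by $Z_{s_0}$.

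Let $s_2=s_1+\Delta^{3/4}$. On $[s_1,s_2]$ bring $\eta$ linearly to zero, keep it zero afterwards, and set $d\tilde B=\sqrt{\dot T}\,dZ$ after $s_1$. Each $\tilde B^i$ is a standard Brownian motion run with the clock $T$. Let $\tilde\alpha^i_s$ and $\tilde\chi^i_s$ be the processes $\alpha$ and $\chi$ of that Brownian motion, taken at time $T_s$. Then $d\tilde\alpha^i=\tilde\chi^id\tilde B^i$, and $\tilde\alpha^i_s$ has exactly the law of $\alpha_s$ for $s\ge s_2$.

We choose $\mathsf W$ so that
$$L\,E\tilde\alpha\tilde\alpha^T=\Sigma\quad\text{in the window}.\tag{25}$$
This holds at $s_0$, so the condition is $E[\tilde\chi(I+\chi_0\mathsf W)^2\dot\Sigma\tilde\chi]=\dot\Sigma/L$, with $\tilde\chi=\mathrm{diag}(\tilde\chi^1,\tilde\chi^2)$. By Gronwall's inequality $\tilde\chi-\chi=O(\Delta^{3/2})$ in $L^2$. Also $\tilde\chi$ is Lipschitz in $\mathsf W$, for the supremum norm, with constant $O(\sqrt\Delta)$. By (20) the condition becomes
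$$2w(\mathsf W-x\Delta V)\dot\Sigma=o(\Delta),$$
and the right side has Lipschitz constant $o(1)$ in $\mathsf W$. Since $\dot\Sigma$ is invertible, the contraction principle gives a solution $\mathsf W=x\Delta V+o(\Delta)$.

**Realization by message passing.** We claim that with high probability there are $M^1,M^2\in[-1,1]^N$ with two properties. Their joint empirical law is arbitrarily close to the law of $\tilde\alpha_{s_1}$, and $H_N(M^i)/N$ is arbitrarily close to $E\tilde\alpha^i_{s_1}Z^i_{s_1}$. The construction is a two-component version of those in [16,17].

We use state evolution [15,16] in the following form. Let $z_1,z_2,\dots$ be centred Gaussian variables with $Ez_jz_k=LE\varphi_j\varphi_k$, where $\varphi_j$ is a Lipschitz function of $z_1,\dots,z_{j-1}$ and of independent noise. Call $z_j$ the field of $\varphi_j$, and extend this notion linearly. Approximate message passing produces vectors whose joint empirical law converges to that of the $\varphi_j$. By the iteration and Stein's lemma, the vector representing a linear combination $\varphi$, with field $z$, has $H_N/N\to E\varphi z$.

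First iterate $\varphi_{j+1}=f(z_j)$, starting from $f$ of a Gaussian noise of variance $s_0$. The map that updates the covariance of consecutive fields is increasing and convex on $[0,s_0]$. It fixes $s_0$, where its slope is $LEf'^2<1$. So $z_{k+1}-z_k\to0$ in $L^2$. We take $k$ large and identify $z_k$ with $Z^1_{s_0}$.

Next divide the window into small steps with increments $\delta\Sigma_j$. A pair of centred noise variables with covariance $\delta\Sigma_1/L$ has a field $\delta Z_1$ with covariance $\delta\Sigma_1$, independent of the earlier fields. Recursively set
$$\delta\varphi_j=N_jU_j\,\delta Z_j .$$
Here $U_j$ is a bounded Lipschitz function of the past that approximates $\tilde\chi(I+\chi_0\mathsf W)$, and $\delta Z_j$ is truncated symmetrically at a large level. The deterministic matrix $N_j$ is chosen so that $L\,\mathrm{Cov}(\delta\varphi_j)=\delta\Sigma_{j+1}$. By (25), and because $\dot\Sigma$ is continuous and invertible, $N_j$ can be taken uniformly close to $I$.

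Each $\delta\varphi_j$ is orthogonal to all earlier variables, so its field is a new independent increment $\delta Z_{j+1}$. Thus $f(z_k)\mathbf 1+\sum_j\delta\varphi_j$ and its field approximate $\tilde\alpha_{s_1}$ and $Z_{s_1}$ in $L^2$. Projecting the vectors onto the cube changes $H_N/N$ by an arbitrarily small amount, since the coupling matrix has bounded norm. This proves the claim.

**The free energy around the two vectors.** We use the generalized TAP formula [14, Theorem 1]. Let $M$ have empirical law $\nu$ and $R(M,M)=r(s)$. Sum $\exp\sum_k(H_N(\sigma^k)-H_N(M))$ over $n$-tuples whose overlaps with $M$ and with each other are close to $r(s)$. The logarithm, divided by $nN$, converges in probability and uniformly in $M$ to
$$\mathrm{TAP}(\nu)=\inf_m\Big\{\int\inf_y\big(\Phi_m(s,y)-ay\big)\,d\nu(a)-\tfrac12\int_s^Lm\,r\Big\}.$$
The limit is $N\to\infty$, followed by $n\to\infty$ and vanishing tolerance. The infimum is over distribution functions on $[s,L]$, and $\mathrm{TAP}$ is continuous in $\nu$.

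The barycentre of such a tuple is close to $M$. Write the $n$-th power of the coupled partition function as a sum over two $n$-tuples, average over the cyclic matchings between them, and apply Jensen's inequality. The field and coupling terms then depend only on the barycentres. Restricting to tuples around $M^1$ and $M^2$, and writing $\nu_i$ for the law of $\tilde\alpha^i_{s_1}$, we get
$$2F+\psi(-\epsilon)\ge-\epsilon u+\sum_{i=1,2}\Big\{E\tilde\alpha^i_{s_1}(h+Z^i_{s_1})+\mathrm{TAP}(\nu_i)\Big\}.\tag{26}$$

We bound $\mathrm{TAP}$ from below by a martingale, as in [18], and drop the index $i$. Let $\mathrm{Ent}(a)=\inf_y(\log2\cosh y-ay)$. Apply (15) on $[s_1,L]$ with control $\tilde\alpha$, discard its last term, and use $\log2\cosh y\ge\tilde\alpha_Ly+\mathrm{Ent}(\tilde\alpha_L)$. Each brace in (26) is then at least
$$E\big[\tilde\alpha_L(h+Z_L)+\mathrm{Ent}(\tilde\alpha_L)\big]+\tfrac12\inf_m\int_{s_1}^Lm\,(\Gamma+e),\qquad e(s)=E\tilde\alpha_s^2-E\alpha_s^2 .$$
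For $\alpha$ and $m_*$ the same steps are equalities, and they give
$$F=E\big[\alpha_L(h+B_L)+\mathrm{Ent}(\alpha_L)\big]+\tfrac12\min G .$$
We have $\int_{s_1}^Lm\Gamma\ge\min G$, and $\tilde\alpha_L$ has the law of $\alpha_L$. So each brace is at least
$$F-E\tilde\alpha_L(\tilde B_L-Z_L)-\tfrac12\int_{s_1}^{s_2}|e| .\tag{27}$$

**The errors.** On $[s_m,s_2]$,
$$e(s)=E\int_s^{T_s}\chi^2=E[\eta_s\chi_0^2]+O(\Delta^{19/8}).$$
By (25), $e=0$ on $[s_m,s_1]$. On $[s_1,s_2]$, $\eta_s$ is a deterministic fraction of $\eta_{s_1}$. Therefore both $e(s)$ and $E[\eta_s\chi_0^2]$ are $O(\Delta^{19/8})$ on $[s_m,s_2]$, and their integrals are $O(\Delta^{25/8})$.

Next, writing $[\cdot]$ for quadratic variation in the first integral below,
$$E\tilde\alpha_L(\tilde B_L-Z_L)=\tfrac12E\int\tilde\chi\,d[\tilde B-Z]+\tfrac12E\int\tilde\chi\,d\eta .$$
Since $\eta_0=\eta_L=0$, an integration by parts turns the second expectation into $E\int\eta\,m_*(T)\tilde\chi^2dT$. As $m_*$ vanishes below $s_m$, this equals $\int_{s_m}^{s_2}m_*E[\eta_s\chi_0^2]\,ds+o(\Delta^3)$, which is $o(\Delta^3)$.

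In the first term, the interval $[0,s_0]$ contributes $O(\Delta^4)$ and $[s_1,s_2]$ contributes $O(\Delta^{13/4})$. The window contributes $\frac w2\int(\mathsf W^2d\Sigma)_{ii}+o(\Delta^3)$. The sum over the two replicas is
$$\frac w2\int\mathrm{tr}(\mathsf W^2d\Sigma)+o(\Delta^3)=wx^2\Delta^3c(\pi)+o(\Delta^3).$$
With (26) and (27), this proves Proposition 5. ∎

## 8 Conclusions

Both square root laws hold in the whole glass phase of the SK model. The susceptibility to the coupling therefore diverges at every point of this phase. The two edges have the same exponent but different mechanisms. At the upper edge the replicas are locked and a scalar order parameter is exact. At the lower edge the optimal pair separates gradually, along the curve (21).

The coefficient of the upper tail is
$$\beta^6w_+\frac{(1-x_+)^2}{3(2-x_+)}=\frac{2\beta^4(1-x_+)^2}{3(4-x_+^2)} .$$
It can be compared with the expansions at $h=0$. Put $\vartheta=1-1/\beta$ and insert $x_+=2\vartheta+O(\vartheta^2)$ [19]. The limit at $T_c$ is $1/6$, as found in [2]. The fraction on the left is $\frac16-\frac\vartheta2+O(\vartheta^2)$, which is the coefficient in equation (9) of [3]. The truncated model used there has $1$ in place of $w_+=1-3\vartheta+O(\vartheta^2)$. In the full model the first order terms cancel, and the coefficient is $\frac16+O(\vartheta^2)$ instead of $\frac16+\frac\vartheta2$.

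Our results concern typical samples; the tails of the disorder averaged distribution may have other constants. For mixed models we have treated only the upper edge, assuming that it is marginal. Theorem 1 uses the description of the SK Parisi measure in the preprints [7,8]. The finite dimensional questions raised in [1] are not addressed here.
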